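\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\wto}{\rightharpoonup}

\title{A Topological Criterion for the Validity of\\ Mixed-Dimensional Hodge-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
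Mixed-dimensional equations are meant to replace equations on layers, tubes and junctions of small width $\ep$. We determine when this replacement is correct for the Hodge-Laplacian. The geometry is any piecewise smooth simplicial complex in $\R^n$, and unknowns may be placed on cells of several dimensions.

The answer is topological. Resolvents converge in operator norm in all form degrees, for the geometry and for its truncations by dimension, if and only if certain pairs of links have no cohomology below their middle dimension. The criterion also holds up to any given degree, and it is void for scalar problems. When it fails, the thin medium has eigenvalues which the reduced model misses, and we bound their number from below.

Hierarchical geometries always satisfy the criterion. We deduce that the Hodge-Laplacian of Boon, Nordbotten and Vatne on a simplicial partition is a norm-resolvent limit of equidimensional operators, in every dimension and degree.

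\medskip\noindent\textbf{Keywords:} mixed-dimensional geometry, dimension reduction, exterior calculus, spectral convergence.
\end{abstract}

\section{Introduction}

Fractures, membranes and wires have a positive width, which mixed-dimensional models set to zero. Boon, Nordbotten and Vatne \cite{BNV} organized a large class of such models into a de Rham complex and showed that its Hodge-Laplace problems are well-posed. This leaves open whether the reduced operator approximates an operator on a medium of positive width. The question is difficult at junctions, and particularly so for forms of positive degree, since closed fields can concentrate there and disappear from the limit.

We answer it for an arbitrary complex of curved simplices. Some cells are declared \emph{active}. Each active cell of codimension $c$ is thickened to width $\ep$ and given a coefficient of order $\ep^{-c}$. We compare the weighted Hodge-Laplacian of this medium with the Hodge-Laplacian for forms that live on the active cells. If all active cells have the same dimension and coefficient, the former is the ordinary Hodge-Laplacian of a thin domain.

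There turns out to be a single obstruction. A closed $q$-form $\alpha$ on an $\ell$-dimensional link gives closed fields $\dd\chi(r)\wedge\alpha$, where $r$ is the distance to the junction. Their squared norm is $\int \chi'(r)^2r^{\ell-2q}\,\dd r$, and minimizing profiles $\chi$ concentrate at $r=0$ exactly when $2q<\ell$. We prove that link cohomology in this range produces additional eigenvalues, and that its absence implies convergence of the resolvents in operator norm. The application section draws the consequences for thin cavities, fractured media and wires.

Several lines of earlier work are related. Scalar limits are known for thin neighborhoods of graphs \cite{KZ,RS,Post} and for fractures (see e.g.\ \cite{HR,MR}). Corbin and Kuchment \cite{CK,Corbin} proved eigenvalue convergence for the Neumann Laplacian near branching surfaces without corners, and listed corners and resolvent convergence as problems for future work. For forms, Egidi and Post \cite{EP} treated graph-like manifolds. Ann\'e and Takahashi \cite{AT} treated an isolated conical degeneration, within Mazzeo's program on iterated singularities \cite{Mazzeo}. Closest to our motivation, Holmen, Nordbotten and Vatne \cite{HNV1,HNV2} embed a mixed-dimensional complex in the \v{C}ech-de Rham complex of \cite{BHNV} and bound the difference of solutions by means of cochain projections. We know of no earlier necessary and sufficient condition for complexes of arbitrary depth.

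Our methods also have precedents. The function spaces follow the theory of Sobolev spaces with respect to a measure \cite{BBS,Zhikov}, where mollification is likewise used to compare thin and singular structures. The analysis on cones adapts that of Cheeger \cite{Cheeger} to cells of different dimensions. The gluing formula is a noncommutative form of the collating formula of Weil and Bott--Tu \cite{Weil,BT}; see \cite{Mantuano} for its use in eigenvalue bounds.

The main results are the following:
\begin{enumerate}[label=\arabic*)]
\item A necessary and sufficient condition on links for norm-resolvent convergence, and equivalently for eigenvalue convergence, up to any form degree (Theorem \ref{thm:main}).
\item A lower bound of Weyl type for the number of missed eigenvalues when the condition fails (Theorem \ref{thm:extra}).
\item Compactness for every mixed-dimensional geometry, and a Poincar\'e lemma at all scales under the link condition (Theorem \ref{thm:structure}).
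\item Norm-resolvent convergence of scalar problems with arbitrary corners (Corollary \ref{cor:thin}), and a derivation of the operator of \cite{BNV} from equidimensional problems (Theorem \ref{thm:BNV}).
\end{enumerate}

\section{Background and notation}

Constants in $\lesssim$ and $\simeq$ depend only on the geometry, and $C_t$ may also depend on $t$. Balls $B(x,\varrho)$ are open and Euclidean. Cohomology has real coefficients.

\subsection{Geometric setting}

Let $\mathcal K$ be a finite simplicial complex in some $\R^{n'}$. Let $\Psi:|\mathcal K|\to X\subset\R^n$ be a bi-Lipschitz bijection which is smooth on each closed simplex. The images of the closed simplices are called \emph{cells}, and $d_\sigma$ is the dimension of the cell $\sigma$.

\begin{definition}
A \emph{geometry} is a set $\cS$ of cells, called \emph{active}, which contains all maximal cells, together with a number $\mu_\sigma>0$ for each $\sigma\in\cS$. It is \emph{flat} if $\Psi$ is the identity, and \emph{pure} if all active cells have the same dimension. The \emph{truncation} $\cS_j$ is the geometry formed by the active cells of dimension at most $j$. Their union is denoted $X_j$.
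\end{definition}

For a fractured rock, $\cS_3$ is the full model and $\cS_2$ is the fracture network without the matrix.

For a cell $\tau$, let $L_\ell(\tau)$ be its link in $X_{d_\tau+\ell+1}$. This is the complex of simplices $\xi$, disjoint from $\tau$, whose join $\tau*\xi$ lies in $X_{d_\tau+\ell+1}$. It has dimension at most $\ell$. We allow $\xi$ to be the empty simplex, of dimension $-1$. Let $\cH^q_\ell(\tau)$ be the cohomology of the simplicial cochains on $L_\ell(\tau)$ that vanish on $L_{\ell-1}(\tau)$. For $q\ge0$ this means
\begin{equation}\label{eq:linkcoh}
\cH^q_\ell(\tau)=\begin{cases}H^q(L_\ell(\tau),L_{\ell-1}(\tau))&\text{if }\tau\subset X_{d_\tau+\ell},\\ \widetilde H^q(L_\ell(\tau))&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
Let $0\le k\le\infty$. A geometry satisfies the \emph{link condition} $(\mathrm L_k)$ if
\[
\cH^q_\ell(\tau)=0\qquad\text{for all cells $\tau$, whenever } 0\le q<k\text{ and }2q<\ell .
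\]
In particular, every geometry satisfies $(\mathrm L_0)$.
\end{definition}

\begin{example}\label{ex:pure}
For a pure geometry, $(\mathrm L_\infty)$ says that the link $L$ of each cell has $\widetilde H^q(L)=0$ for $0\le q<\frac12\dim L$. Graphs always satisfy this. In dimension two it says that the vertex links are connected.
\end{example}

\begin{example}\label{ex:hier}
Call $\cS$ \emph{hierarchical} if for each $j$ there is a compact combinatorial $j$-manifold with a simplicial map to $X_j$ that sends the interior bijectively onto $X_j\setminus X_{j-1}$ and the boundary into $X_{j-1}$. This is the triangulated form of the geometries of \cite{BNV}, and it allows slits. The complex defining $\cH^\bullet_\ell(\tau)$ then splits over the preimages of $\tau$. Each summand is the reduced complex of an $\ell$-sphere, or the complex of an $\ell$-ball relative to its boundary. Its cohomology lies in degree $\ell$, so $(\mathrm L_\infty)$ holds.
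\end{example}

The \emph{link geometry} of $\tau$ is the flat geometry in which a nonempty $\xi$ is active when $\tau*\xi$ is. The unions of its truncations are the $L_\ell(\tau)$. In a \emph{subdivision}, each active cell is replaced by its pieces of full dimension.

\begin{lemma}\label{lem:inherit}
Condition $(\mathrm L_k)$ passes to truncations, link geometries and subdivisions.
\end{lemma}
\begin{proof}
Truncation leaves each group \eqref{eq:linkcoh} unchanged or makes it zero. The groups of $\xi$ in the link geometry of $\tau$ are those of $\tau*\xi$ in $\cS$.

Let $\tau'$ be a simplex of a subdivision whose interior lies in that of $\tau$, and put $a=d_\tau-d_{\tau'}$. The links of $\tau'$ are joins of $S^{a-1}$ with those of $\tau$, so $\cH^{q}_{\ell}(\tau')\cong\cH^{q-a}_{\ell-a}(\tau)$. Let $0\le q<k$ and $2q<\ell$. If $q\ge a$, this group vanishes by $(\mathrm L_k)$. If $q<a$, it can be nonzero only for $q-a=\ell-a=-1$, which contradicts $0\le 2q<\ell$.
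\end{proof}

\begin{lemma}\label{lem:conical}
For each $A\ge1$ there is $\Gamma_A$ with the following property. For $x\in X$ and small $\varrho$, there are $y\in X$ and $\varrho'\in[\varrho,\Gamma_A\varrho]$ such that $B(x,\varrho)\subset B(y,\varrho')$ and every cell meeting $B(y,A\varrho')$ contains $y$.
\end{lemma}
\begin{proof}
Since $\mathcal K$ is finite and $\Psi$ is bi-Lipschitz, there is $c$ such that, for small $s$, the cells meeting $B(x,s)$ have a common point $y\in B(x,cs)$. Put $M=(A+1)(c+1)$. For some $s=M^i\varrho$ with $0\le i\le\#\mathcal K$, the balls $B(x,s)$ and $B(x,Ms)$ meet the same cells. Take the corresponding $y$, and $\varrho'=(c+1)s$.
\end{proof}

\subsection{Fixed-dimensional exterior calculus}

Let $\sigma_\ep$ and $X_\ep$ be the open $\ep$-neighborhoods of $\sigma$ and $X$. Let $w_\sigma$ be $\mu_\sigma$ divided by the volume of an $(n-d_\sigma)$-dimensional ball of radius $\ep$; this volume is $1$ if $d_\sigma=n$. We set
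\begin{equation}
w_\ep(x)=\max\{w_\sigma:\sigma\in\cS,\ x\in\sigma_\ep\},\qquad \|u\|^2=\int_{X_\ep}|u|^2w_\ep\simeq\sum_{\sigma\in\cS}\ep^{d_\sigma-n}\int_{\sigma_\ep}|u|^2 .
\label{eq:weight}
\end{equation}
This norm defines $L^2\Lambda^p(X_\ep)$. The exterior derivative has the domain $H\Lambda^p(X_\ep)=\{u\in L^2:\dd u\in L^2\}$. With the adjoint taken in \eqref{eq:weight}, we put $\Delta_\ep=\dd\dd^*+\dd^*\dd$. This operator carries absolute boundary conditions.

The next definition applies to any Hilbert complex whose elements are fields on subsets of $\R^n$.

\begin{definition}
Let $D$ be the differential of such a complex. A \emph{local homotopy of reach $\Gamma$} for $B(x,\varrho)$ is a pair of bounded operators $h$ and $P$, of degrees $-1$ and $0$, with the following properties. The operator $h$ preserves the domain of $D$, and $P$ has finite rank. Both $hz$ and $Pz$ depend only on $z|_{B(x,\Gamma\varrho)}$. For $z$ in the domain of $D$,
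\begin{equation}\label{eq:local}
Dhz+hDz=z-Pz\qquad\text{on }B(x,\varrho).
\end{equation}
\end{definition}

We recall the regularized Poincar\'e operator \cite{CM}. Let a bounded domain be star-shaped with respect to a ball, and let $\theta$ be a smooth probability density supported in that ball. Then
\[
(hu)(z)=\int\theta(a)\int_0^1s^{p-1}\,(z-a)\,\lrcorner\, u(a+s(z-a))\,\dd s\,\dd a
\]
is bounded on square integrable $p$-forms, $p\ge1$. On $H\Lambda^p$ it satisfies $\dd h+h\dd=1$ for $p\geq1$, and $h\dd u=u-\int\theta u$ for $p=0$.

\begin{lemma}\label{lem:thick}
There is $\Gamma$ such that, for each $t\ge1$ and all small $\ep$, every ball $B(x,t\ep)$ with $x\in X$ has a local homotopy $(h^\ep,P^\ep)$ of reach $\Gamma$ in $L^2\Lambda(X_\ep)$, with $\|h^\ep\|\le C_t\ep$. The form $P^\ep u$ is a constant in degree $0$ and vanishes in other degrees.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:conical} with $A=3$ and $\varrho=t\ep$. Then $X_\ep\cap B(y,2\varrho')$ is the union of the sets $\sigma_\ep\cap B(y,2\varrho')$ with $y\in\sigma\in\cS$. For $x'\in\sigma$ and $s\in[0,1]$, Taylor's formula for $\Psi$ gives $\operatorname{dist}((1-s)x'+sy,\sigma)\lesssim s|x'-y|^2$. Hence, for $z$ in one of these sets and $a\in B(y,\ep/2)$,
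\[
\operatorname{dist}((1-s)z+sa,\sigma)<(1-s)\ep+s\ep/2+C_ts\ep^2\le\ep .
\]
So each set is star-shaped with respect to $B(y,\ep/2)$. The Poincar\'e operator of the union restricts to that of each set. There its norm is at most $C_t\ep$, as one sees by extending forms by zero to $B(y,2\varrho')$ and scaling. By \eqref{eq:weight}, the same bound holds in the weighted norm. Finally, multiply by a cutoff that is supported in $B(y,2\varrho')$ and equals one on $B(y,\varrho')$.
\end{proof}

The proof shows that $X_\ep$ is locally star-shaped with respect to a ball, and hence Lipschitz. Thus $\Delta_\ep$ has compact resolvent for small $\ep$ \cite{Picard}.

\subsection{Convergence of Hilbert complexes}\label{sec:abstract}

This subsection adapts standard arguments \cite{KS,Post}. Let $W_\ep$ and $W$ be Hilbert complexes whose Laplacians have compact resolvents $G_\ep=(1+\Delta_\ep)^{-1}$ and $G=(1+\Delta)^{-1}$. Let $J_\ep:W\to W_\ep$ be uniformly bounded maps of degree zero such that $J_\ep^*J_\ep\to1$ strongly.

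Along a sequence $\ep\to0$, we write $u_\ep\to\fa$ if $\|u_\ep-J_\ep\fa\|\to0$. We write $u_\ep\wto\fa$ if $u_\ep$ is bounded and $J_\ep^*u_\ep\to\fa$ weakly. Bounded sequences have weakly convergent subsequences, inner products of weakly and strongly convergent sequences converge, and weak convergence together with convergence of norms is strong. We assume:
\begin{enumerate}[label=(M\arabic*)]
\item If $u_\ep\wto\fa$ and $\dd u_\ep\wto\fb$, then $\fa\in\operatorname{dom}\dd$ and $\dd\fa=\fb$.
\item For each $\fa\in\operatorname{dom}\dd$ there are $u_\ep\to\fa$ with $\dd u_\ep\to\dd\fa$.
\end{enumerate}
Fix a degree $p$. For $\lambda>0$ outside the spectrum of $\Delta$, let $E_\ep$ and $E$ be the spectral projections for $[0,\lambda]$, with ranks $\mathcal N_\ep(\lambda)$ and $\mathcal N(\lambda)$.

\begin{lemma}\label{lem:strong}
If $u_\ep\to\fa$, then $G_\ep u_\ep\to G\fa$ and $E_\ep u_\ep\to E\fa$. The same holds for weak convergence. Moreover, for $u\in\operatorname{dom}\dd$ and $\zeta\in\operatorname{dom}\dd^*$ in $W_\ep$,
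\begin{equation}\label{eq:high}
|(u,(1-E_\ep)\zeta)|\le\lambda^{-1/2}\bigl(\|\dd u\|\|\zeta\|+\|u\|\|\dd^*\zeta\|\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $z_\ep\to z$ be a convergent sequence of pairs, and let $g_\ep$ be the orthogonal projection of $z_\ep$ onto the graph of $\dd$. A weak limit point $g$ lies in the limit graph by (M1), and $z-g$ is orthogonal to that graph by (M2). Also $\|g_\ep\|^2=(g_\ep,z_\ep)\to(g,z)=\|g\|^2$. So the graph projections converge strongly. Their diagonal entries are $(1+\dd^*\dd)^{-1}$ and $1-(1+\dd\dd^*)^{-1}$. Since $G=(1+\dd^*\dd)^{-1}+(1+\dd\dd^*)^{-1}-1$, the claim for $G_\ep$ follows.

If $\fa$ is an eigenvector of $G$, then $J_\ep\fa$ is therefore an approximate eigenvector of $G_\ep$. This gives the claim for $E_\ep$, first for eigenvectors and then by density. The weak statements follow by self-adjointness. Finally, with $T=\Delta_\ep^{-1}(1-E_\ep)$ we have $(u,(1-E_\ep)\zeta)=(\dd u,\dd T\zeta)+(\dd^*Tu,\dd^*\zeta)$, and both $\dd T$ and $\dd^*T$ have norm at most $\lambda^{-1/2}$.
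\end{proof}

\begin{lemma}\label{lem:equiv}
In each degree $p$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|G_\ep-J_\ep GJ_\ep^*\|\to0$.
\item For every $i$, the $i$-th eigenvalue of $\Delta_\ep$ tends to that of $\Delta$. The latter is read as $\infty$ if $i>\dim W^p$.
\item If $u_\ep\wto0$ along a sequence $\ep\to0$, and $\dd u_\ep$, $\zeta_\ep$, $\dd^*\zeta_\ep$ are bounded, then $(u_\ep,\zeta_\ep)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonzero eigenvalues of $J_\ep GJ_\ep^*$ are those of $G^{1/2}J_\ep^*J_\ep G^{1/2}$, which tends to $G$ in norm. So (i) implies (ii).

Assume (ii), and let $e_i$ be an orthonormal basis of the range of $E$. The ranks of $E_\ep$ and $E$ agree for small $\ep$. Hence the vectors $E_\ep J_\ep e_i\to e_i$ form an asymptotically orthonormal basis of the range of $E_\ep$, and $\|E_\ep u_\ep\|\to0$. Now (iii) follows from \eqref{eq:high} by letting $\lambda\to\infty$.

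Assume (iii), and let $f_\ep$ be unit vectors. Along a subsequence, $f_\ep\wto f$. Then $u_\ep=G_\ep(f_\ep-J_\ep f)\wto0$, with $\dd u_\ep$ and $\dd^*u_\ep$ bounded. Taking $\zeta_\ep=u_\ep$ gives $\|u_\ep\|\to0$, so $G_\ep f_\ep\to Gf$. Since $G$ is compact, also $J_\ep GJ_\ep^*f_\ep\to Gf$. This proves (i).
\end{proof}

Property (iii) is a div-curl lemma in the sense of \cite{Murat}, holding uniformly in $\ep$.

\section{Differential forms}

In this section we define the limit complex, construct homotopies for it at all scales, and transfer them to the thin medium.

\subsection{Mixed-dimensional forms}

\begin{definition}
Let $L^2\Lambda^p(\cS)=\bigoplus_{\sigma\in\cS}L^2\Lambda^p(\sigma)$, with $\|\fa\|^2=\sum\mu_\sigma\|a_\sigma\|^2$. A smooth form defined near $X$ gives an element of this space by pull-back to each active cell. Let $H\Lambda^p(\cS)$ be the closure of these elements in the graph norm of the cellwise derivative $\dd$. The Hodge-Laplacian of this complex is denoted $\Delta$.
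\end{definition}

The domain is dense, because the volume measures of the cells are mutually singular. It contains all forms $f_0\,\dd f_1\wedge\dots\wedge\dd f_p$ with $f_i$ Lipschitz on $X$. Indeed, extend the $f_i$ to $\R^n$ and mollify them. By weak continuity of Jacobian minors, the resulting forms and their derivatives converge weakly on each cell, and a closed graph is weakly closed. It follows that $\Psi^*$ identifies the complex with that of the flat geometry, up to equivalent norms. Subdivision does not change the complex.

\begin{definition}
Let $F^j$ be the space of forms that vanish on all active cells of dimension less than $j$. An operator is \emph{triangular} if it preserves every $F^j$.
\end{definition}

A dilation by $\kappa\le1$ multiplies the norm of a $p$-form on a $j$-cell by $\kappa^{j/2-p}$. Triangular operators are those which stay bounded under this rescaling, after the factor due to their degree is removed.

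For $\sigma\in\cS$, let $T_\sigma$ be the normal tube of radius $\ep$ over the points of $\sigma$ at distance more than $\sqrt\ep$ from $\partial\sigma$, and let $\pi_\sigma:T_\sigma\to\sigma$ be the normal projection. For small $\ep$, the tube $T_\sigma$ has distance $\gtrsim\sqrt\ep$ from each cell not containing $\sigma$. So the tubes are disjoint, and $w_\ep=w_\sigma$ on $T_\sigma$. We define
\begin{equation}
J_\ep\fa=\pi_\sigma^*a_\sigma\ \text{ on }T_\sigma,\qquad J_\ep\fa=0\ \text{ outside the tubes}.
\end{equation}
Then $J_\ep$ is uniformly bounded and $J_\ep^*J_\ep\to1$ strongly.

In the other direction, fix a smooth radial probability density $\rho$ supported in $B(0,1/2)$, and put $\rho_\ep=\ep^{-n}\rho(\cdot/\ep)$. Let $R_\ep u\in H\Lambda(\cS)$ be the element given by the smooth form $\rho_\ep*u$. The map $R_\ep$ commutes with $\dd$. It is uniformly bounded in $L^2$, by Jensen's inequality and $\int_\sigma\rho_\ep(x-z)\,\dd x\lesssim\ep^{d_\sigma-n}$.

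\begin{lemma}\label{lem:mosco}
If $u_\ep\wto\fa$ and $\dd u_\ep$ is bounded, then $R_\ep u_\ep\to\fa$ weakly. Conditions \textup{(M1)} and \textup{(M2)} hold.
\end{lemma}
\begin{proof}
Use tubular coordinates $(x,y)$ over a compact part of the interior of $\sigma\in\cS$. Write $u_\ep=u'+\sum_i\dd y_i\wedge u^{i}+\cdots$, where $u'$ and $u^i$ contain no $\dd y$. After the substitution $y=\ep\hat y$, all coefficients of $u_\ep$ and $\dd u_\ep$ are bounded in $L^2(\dd x\,\dd\hat y)$. Among the latter are $\partial_{y_i}u'-\dd_xu^i$. Hence $\partial_{\hat y_i}u'=\ep\,\partial_{y_i}u'$ tends to zero in distributions, and every weak limit of $u'$ is independent of $\hat y$.

When tested against a smooth form in $x$, both $J_\ep^*u_\ep$ and $R_\ep u_\ep$ are, up to $O(\ep)$, averages of $u'$ in $\hat y$. The first uses the uniform density on the unit ball, and the second uses the marginal of $\rho$. So they have the same weak limit. Applying this to $u_\ep$ and to $\dd u_\ep$ gives (M1), since the graph of $\dd$ is weakly closed.

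For (M2), a diagonal argument lets us assume that $\fa$ comes from a smooth compactly supported form $U$. On the union of the tubes, the maps $\pi_\sigma$ define a uniformly Lipschitz map. Extend it to a uniformly Lipschitz map $\Phi_\ep$ of $\R^n$, and set $u_\ep=\Phi_\ep^*U$. On the tubes, $u_\ep=J_\ep\fa$ and $\dd u_\ep=J_\ep\dd\fa$. Elsewhere both forms are bounded, and that set has weighted volume $O(\sqrt\ep)$.
\end{proof}

\subsection{Gluing of local homotopies}

We glue homotopies at a small scale $r$ in two complexes. The first is $L^2\Lambda(\cS)$, with $D=\dd$ and $r$ arbitrary. The second, for which $r=\ep$, is the mapping cone of $R_\ep$:
\begin{equation}\label{eq:cone}
\begin{gathered}
M^p_\ep=L^2\Lambda^p(X_\ep)\oplus L^2\Lambda^{p-1}(\cS),\\
D(u,\fb)=(\dd u,R_\ep u-\dd\fb),\qquad \|(u,\fb)\|^2=\|u\|^2+\ep^{-2}\|\fb\|^2 .
\end{gathered}
\end{equation}
Smooth functions act on both complexes by multiplication. Suppose $\phi$ is supported in $B(x,3r)$ and $|\phi|+r|\nabla\phi|\lesssim1$. In both cases the commutator $[D,\phi]$ has norm $\lesssim1/r$, depends only on values in $B(x,4r)$, and produces fields supported in that ball. For the cone this follows from
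\[
[D,\phi](u,\fb)=(\dd\phi\wedge u,\ R_\ep(\phi u)-\phi R_\ep u-\dd\phi\wedge\fb).
\]

\begin{lemma}\label{lem:glue}
Consider either complex. Suppose there is $\Gamma\ge1$ such that, for each $t\ge1$ and all small $r$, each ball $B(x,tr)$ with $x\in X$ has a local homotopy of reach $\Gamma$ with $\|h\|\le C_tr$. Here \eqref{eq:local} is required only in degrees at most $k$. Then for small $r$ there are an operator $\sH$ preserving the domain of $D$ and a bounded operator $\Pi$ of finite rank such that
\[
\|\sH\|\lesssim r,\qquad D\sH+\sH D=1-\Pi\quad\text{in degrees at most }k .
\]
If all the local operators $P$ vanish, then $\Pi=0$. If all the local operators are triangular, so are $\sH$ and $\Pi$.
\end{lemma}
\begin{proof}
Let $\{x_a\}$ be a maximal $r$-separated subset of $X$. Choose functions $\phi_a$ as above, centered at $x_a$, with $\sum\phi_a=1$ on the $r$-neighborhood of $X$. The operators $\psi_a=[D,\phi_a]$ preserve the domain, anticommute with $D$, and sum to zero.

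Put $t_{n+1}=8(n+2)$ and $t_i=\Gamma t_{i+1}+8$ for $0\le i\le n$. Let $(h^i_a,P^i_a)$ be a local homotopy for $B(x_a,t_ir)$. For $0\le p\le n+1$, sum over all tuples $(a_0,\dots,a_p)$ to define
\[
\sH_p=\sum\phi_{a_p}\psi_{a_{p-1}}\cdots\psi_{a_0}\,h^p_{a_p}\cdots h^0_{a_0},\qquad
Q_p=\sum\psi_{a_p}\psi_{a_{p-1}}\cdots\psi_{a_0}\,h^p_{a_p}\cdots h^0_{a_0},
\]
and let $Q_{-1}=1$. Only tuples whose consecutive centers are within $8r$ contribute. Each term of $\sH_p$ has norm $\lesssim r^{-p}r^{p+1}$ and acts within a ball of radius $\lesssim r$ about $x_{a_0}$. By bounded overlap, $\|\sH_p\|\lesssim r$.

The Leibniz rule for graded commutators gives
\[
[D,\sH_p]=Q_p+\sum_{i=0}^p(-1)^i\sum\phi_{a_p}\psi_{a_{p-1}}\cdots\psi_{a_0}\,h^p_{a_p}\cdots[D,h^i_{a_i}]\cdots h^0_{a_0}.
\]
By the choice of the $t_i$, the product to the left of $[D,h^i_{a_i}]$ depends only on values in $B(x_{a_i},t_ir)$. The product to its right does not raise the degree. So in degrees at most $k$ we may replace this commutator by $1-P^i_{a_i}$.

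Consider the terms coming from $1$. For $i<p$, the index $a_i$ now occurs only in $\psi_{a_i}$, so the sum vanishes. For $i=p$, summing over $a_p$ gives $Q_{p-1}$. Thus $[D,\sH_p]=Q_p+(-1)^pQ_{p-1}$, up to finitely many terms that contain a factor $P^i_a$. Finally, $Q_{n+1}=0$ because a product of $n+2$ homotopies vanishes. For $\sH=\sum_p(-1)^{p(p-1)/2}\sH_p$, the terms $Q_p$ telescope to $1$.
\end{proof}

\subsection{Poincar\'e lemma and compact embedding}

\begin{theorem}\label{thm:structure}
Let $\cS$ satisfy $(\mathrm L_k)$, where $k=0$ is allowed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\Gamma$ such that every small ball $B(x,\varrho)$ with $x\in X$ has a triangular local homotopy $(h^\cS,P^\cS)$ of reach $\Gamma$, with $\|h^\cS\|\lesssim\varrho$ and $\|P^\cS\|\lesssim1$. If $\fa$ has degree $q<k$, then on this ball $P^\cS\fa$ is constant for $q=0$ and zero for $q>0$.
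\item For small $r$ there are bounded triangular operators $\sH_r$ and $\Pi_r$ with $\dd\sH_r+\sH_r\dd=1-\Pi_r$ on $H\Lambda(\cS)$ in all degrees. Here $\|\sH_r\|\lesssim r$, and $\Pi_r$ has finite rank. The operator $\Delta$ has compact resolvent.
\item There are bounded triangular operators $h$ and $P$ with $\dd h+h\dd=1-P$ on $H\Lambda(\cS)$, where $P$ is a projection onto a finite-dimensional subcomplex $V\subset H\Lambda(\cS)$. The spaces $F^jV=F^j\cap V$ satisfy $\dd F^jV\subset F^{j+1}V$.
\item For $q<k$ we have $F^jV^q/F^{j+1}V^q\cong H^q(X_j,X_{j-1})$. If $\alpha$ is a smooth closed form near $X$ that vanishes near $X_{j-1}$, its class corresponds to $P\alpha$. Also $H^q(H\Lambda^\bullet(\cS))\cong H^q(X)$ for $q<k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\cS$ is flat. We use induction on $\dim X$, starting from the empty geometry.

\emph{Step A: forms on a cone.} Fix $y\in X$ and subdivide so that $y$ is a vertex. Let $\cC$ be the geometry of active simplices containing $y$, and let $L$ be the link geometry of $y$. By Lemma \ref{lem:inherit} and induction, (c) and (d) hold on $L$. Denote the resulting objects by $h_L$, $P_L$ and $V$. Note that $P_L1=1$.

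In the coordinates $y+r(\xi-y)$, with $\xi\in L$ and $0\le r\le1$, a form on $\cC$ reads $\fa=f(r)+\dd r\wedge g(r)$. If $y$ is active, a $0$-form also has a value $a_y$. We have
\begin{equation}\label{eq:polar}
\begin{gathered}
\dd\fa=\dd_Lf+\dd r\wedge(f'-\dd_Lg),\\
\|\fa\|^2\simeq|a_y|^2+\int_0^1\bigl(|f|_r^2+|g|_r^2\bigr)\dd r,\qquad |b|_r^2=\sum_\ell r^{\ell-2q}\|b_\ell\|^2 .
\end{gathered}
\end{equation}
Here $b$ is a $q$-form on $L$, and $b_\ell$ is its part on the active $\ell$-simplices.

Let $\mathcal D$ be the span of the forms $\varphi(r)b$ and $\varphi(r)\,\dd r\wedge b$, where $b\in H\Lambda(L)$ and $\varphi\in C^\infty[0,1]$ vanishes near $0$. These are limits of Lipschitz forms, so they lie in $H\Lambda(\cC)$. The space $\mathcal D+\R$ is dense in $H\Lambda(\cC)$. To see this, pull back a smooth form by uniformly Lipschitz smooth maps which collapse $B(y,\delta)$ to $y$ and fix the complement of $B(y,2\delta)$. The pull-backs converge in the graph norm as $\delta\to0$. After subtracting a constant, each is a smooth form in $(r,\xi)$ vanishing for small $r$, and hence a $C^1$ limit of sums of products.

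Define $\tilde h\fa=h_Lf-\dd r\wedge h_Lg$ and $\tilde P\fa=P_Lf+\dd r\wedge P_Lg$. Triangularity gives $|h_Lb|_r\lesssim r|b|_r$ and $|P_Lb|_r\lesssim|b|_r$. So these operators are bounded and triangular, and $\dd\tilde h+\tilde h\dd=1-\tilde P$ on $\mathcal D$. Here and in Step B, outputs are given the value zero at an active $y$.

\emph{Step B: the radial homotopy.} Define a subcomplex $V_+\subset V$ by
\[
V_+^q=F^{2q+1}V^q+\dd_LF^{2q-1}V^{q-1},
\]
and add the constants to $V_+^0$ if $y$ is not active. By (c) on $L$, we have $F^{2q+1}V^q\subset V_+^q\subset F^{2q}V^q$.

Elements of $V_+$, regarded as forms independent of $r$, belong to $H\Lambda(\cC)$. Indeed, choose cutoffs $0\le\chi_\delta\le1$ which vanish near $0$, tend to $1$, and satisfy $\int r\chi_\delta'^2\,\dd r\to0$. For $b\in F^{2q+1}V^q$ we have $\dd_Lb\in F^{2q+2}V^{q+1}$, so \eqref{eq:polar} shows that $\chi_\delta b\to b$ in the graph norm. Hence $b$ and $\dd_Lb$ lie in the domain.

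Choose a basis of each $V^q$ adapted to the flag formed by the $F^\ell V^q$ and $V_+^q$. Let $\pi_+$ be the coordinate projection onto $V_+$, and let $\pi_-=1-\pi_+$. Both are triangular. Give a basis vector $b\in F^\ell V^q\setminus F^{\ell+1}V^q$ the exponent $e_b=\ell-2q$. Then $|\sum g_bb|_r^2\simeq\sum r^{e_b}g_b^2$ for $r\le1$. We have $e_b\ge0$ for $b\in V_+$, and $e_b\le0$ for the other basis vectors.

Let $\theta$ be smooth, equal to one near $0$ and to zero near $1$. For $V$-valued $f$ and $g$, set
\[
K\fa=\int_0^rg\,\dd s-\pi_+\int_0^1\theta g\,\dd s,\qquad
P_K\fa=-\pi_+\int_0^1\bigl(\theta'f+\theta\,\dd_L\pi_-g\bigr)\dd s .
\]
For scalar $g$, the Cauchy--Schwarz inequality gives
\[
r^e\Bigl|\int_0^rg\Bigr|^2\le\int_0^1s^eg^2\quad(e\le0),\qquad r^e\Bigl|\int_r^1g\Bigr|^2\le\int_0^1s^eg^2\quad(e\ge0).
\]
Since $\pi_+K\fa=\pi_+\bigl(\int_0^1(1-\theta)g-\int_r^1g\bigr)$, it follows that $K$ and $P_K$ are bounded. They are triangular, and $K$ maps $\tilde P\mathcal D$ into $\mathcal D+V_+$. Using \eqref{eq:polar}, $f(0)=0$ and $\pi_+\dd_L-\dd_L\pi_+=\pi_+\dd_L\pi_-$, we obtain $\dd K+K\dd=1-P_K$ on $\tilde P\mathcal D$.

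Thus $h_\cC=\tilde h+K\tilde P$ and $P_\cC=P_K\tilde P$ satisfy $\dd h_\cC+h_\cC\dd=1-P_\cC$ on $\mathcal D$. If $y$ is not active, then $P_\cC1=1$, so the identity holds for constants too. If $y$ is active, we achieve this by replacing $P_\cC\fa$ with $a_y+P_\cC(\fa-a_y)$ in degree zero. The new operator is still bounded and triangular. By density and closedness of $\dd$, the operator $h_\cC$ preserves $H\Lambda(\cC)$ and the identity holds there.

Now let $q<k$. By (d) on $L$, condition $(\mathrm L_k)$ at $y$, and \eqref{eq:linkcoh}, the space $F^{2q+1}V^q$ is zero. The only exception occurs for $q=0$ and inactive $y$, when it may consist of the constants. So in degrees below $k$, the range of $P_\cC$ consists of constant functions.

\emph{Step C: proof of (a).} The tangent cone of $X$ at $y$ depends only on the open simplex containing $y$. Hence finitely many models $\cC$ suffice. Apply Lemma \ref{lem:conical} with a large fixed $A$. One of the models, translated to $y$ and dilated by a factor $\kappa\simeq\varrho$, lies in $X\cap B(y,A\varrho')$ and contains $X\cap B(y,2\varrho')$. By triangularity, the dilated operators have norms $\lesssim\kappa$ and $\lesssim1$. Multiply their outputs by a cutoff that is supported in $B(y,2\varrho')$ and equals one on $B(y,\varrho')$.

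\emph{Step D: proof of (b).} The operators come from (a) and Lemma \ref{lem:glue}, applied in all degrees. For $\fa\in\operatorname{dom}\dd\cap\operatorname{dom}\dd^*$,
\[
\|\fa\|^2=(\sH_r\fa,\dd^*\fa)+(\sH_r\dd\fa,\fa)+(\Pi_r\fa,\fa).
\]
So a weakly null sequence that is bounded in this space satisfies $\limsup\|\fa\|^2=O(r)$ for every small $r$. This proves compactness.

\emph{Step E: proof of (c).} Fix $r$. The operator $\Pi_r$ commutes with $\dd$. It preserves the dense subspace $H\Lambda(\cS)$ and has finite rank, so its range lies in $H\Lambda(\cS)$. The projection $P_1$ onto its generalized eigenspace for the eigenvalue $1$ satisfies $1-P_1=(1-\Pi_r)\,p(\Pi_r)$ for a polynomial $p$. Hence $\sH_r\,p(\Pi_r)$ is a triangular homotopy between $1$ and $P_1$.

The range of $P_1$ is a finite-dimensional filtered complex. Such a complex has a basis adapted to the filtration which consists of pairs $(b,\dd b)$ and of further closed vectors \cite{Barannikov}. Discard the pairs whose two members have the same filtration level, and add the map $\dd b\mapsto b$ on these pairs to the homotopy. The remaining vectors span $V$.

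\emph{Step F: proof of (d).} Let $\mathcal A_j$ be the complex of sheaves of forms which lie locally in $F^j\cap H\Lambda(\cS)$. These sheaves and their quotients are fine. By (a), the cohomology sheaves of $\mathcal A_j/\mathcal A_{j+1}$ vanish in degrees $0<q<k$. In degree $0<k$, each germ is represented by a constant. The germ of $1$ at $y$ lies in $\mathcal A_j$ but not in $\mathcal A_{j+1}$ exactly when $y\in X_j\setminus X_{j-1}$. So in degrees below $k$ the quotient resolves the constant sheaf of $X_j\setminus X_{j-1}$, extended by zero.

By the abstract de Rham theorem \cite{Bredon}, its global sections compute $H^q(X_j,X_{j-1})$ for $q<k$, compatibly with the inclusion of smooth forms. By (c), $P$ induces a homotopy equivalence from these sections to $F^jV/F^{j+1}V$, whose differential is zero. The same sheaf argument for $\mathcal A_0$ gives the last assertion.
\end{proof}

\subsection{Lifting of primitives}

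The next lemma turns an approximate primitive on the cells into one on the thin medium.

\begin{lemma}\label{lem:lift}
Let $\cS$ satisfy $(\mathrm L_k)$, let $p\le k$, and let $\ep$ be small. For $u\in H\Lambda^p(X_\ep)$ and $\fb\in H\Lambda^{p-1}(\cS)$ there is $v\in H\Lambda^{p-1}(X_\ep)$ with
\begin{equation}\label{eq:lift}
\|v\|\lesssim\ep\|u\|+\|\fb\|,\qquad\|u-\dd v\|\lesssim\ep\|\dd u\|+\|R_\ep u-\dd\fb\| .
\end{equation}
Moreover, $R_\ep$ induces an isomorphism in cohomology in degrees below $k$.
\end{lemma}
\begin{proof}
We construct a local homotopy with $P=0$ for the complex \eqref{eq:cone} on $B(x,\varrho)$, where $\varrho=t\ep$. Let $\Gamma\ge1$ be a common reach in Lemma \ref{lem:thick} and Theorem \ref{thm:structure}(a). Take $(h^\cS,P^\cS)$ for $B(x,5\varrho)$, and $(h^\ep,P^\ep)$ for $B(x,6\Gamma\varrho)$.

Let $\sigma$ be an active cell of least dimension meeting $B(x,4\varrho)$. For a $0$-form $\fa$, let $c(\fa)$ be the constant value of $P^\cS\fa$ on $B(x,5\varrho)$ if $k\ge1$. If $k=0$, let it be the mean of $a_\sigma$ over $\sigma\cap B(x,5\varrho)$. Put $c=0$ in other degrees. In both cases $c(1)=1$ and $\ep^{d_\sigma/2}|c(\fa)|\lesssim\|\fa\|$. Let $\chi$ be a cutoff supported in $B(x,3\varrho)$ and equal to one on $B(x,2\varrho)$. By the choice of $\sigma$, its weighted norm is at most $C_t\ep^{d_\sigma/2}$. Define
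\[
h(u,\fb)=\bigl(h^\ep u+c(\fa)\chi,\ -h^\cS\fa\bigr),\qquad\text{where }\fa=\fb-R_\ep h^\ep u .
\]
Since $\|\fa\|\le C_t\ep\|(u,\fb)\|$, we get $\|h\|\le C_t\ep$. The reach is independent of $t$.

If $(u,\fb)$ is replaced by $D(u,\fb)$, then on $B(x,5\Gamma\varrho)$ the form $\fa$ is replaced by $-\dd\fa+P^\ep u$. Hence, on $B(x,\varrho)$,
\[
Dh(u,\fb)=\bigl(\dd h^\ep u,\ R_\ep h^\ep u+c(\fa)+\dd h^\cS\fa\bigr),\qquad hD(u,\fb)=\bigl(h^\ep\dd u+P^\ep u,\ h^\cS\dd\fa\bigr).
\]
The sum is $(u,\fb+c(\fa)-P^\cS\fa)$. This equals $(u,\fb)$ in degrees at most $k$, since $\fa$ then has degree below $k$.

Lemma \ref{lem:glue} gives $\sH$ with $\|\sH\|\lesssim\ep$ and $D\sH+\sH D=1$ in degrees at most $k$. Let $v$ be the first component of $\sH(u,\fb)$. Then $u-\dd v$ is the first component of $\sH(\dd u,R_\ep u-\dd\fb)$, which proves \eqref{eq:lift}. The last claim follows from the long exact sequence of the mapping cone.
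\end{proof}

\subsection{The convergence criterion}

By Lemma \ref{lem:mosco} and Theorem \ref{thm:structure}(b), Section \ref{sec:abstract} applies to every geometry. We first describe what happens when the link condition fails.

\begin{theorem}\label{thm:extra}
Consider the triples $(q,j,\tau)$ with $\cH^q_\ell(\tau)\ne0$ and $0\le2q<\ell$, where $\ell=j-d_\tau-1$. If there are any, choose one with $q$ minimal, then $j$ minimal, then $d_\tau$ maximal. For the truncation $\cS_j$ in degree $q+1$, there is $c>0$ such that
\[
\liminf_{\ep\to0}\mathcal N_\ep(\lambda)\ \ge\ \mathcal N(\lambda)+c\,\lambda^{d_\tau/2}
\]
for all large $\lambda$ outside the spectrum of $\Delta$.
\end{theorem}
\begin{proof}
We construct a family of fields, concentrating on $\tau$, which violate the div-curl property. The details are given in Appendix \ref{app}.
\end{proof}

\begin{theorem}[Convergence criterion]\label{thm:main}
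For any geometry $\cS$ and any $0\le k\le\infty$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cS$ satisfies the link condition $(\mathrm L_k)$.
\item For $\cS$ and each of its truncations, in every degree $p\le k$,
\[
\bigl\|(1+\Delta_\ep)^{-1}-J_\ep(1+\Delta)^{-1}J_\ep^*\bigr\|\to0\qquad\text{as }\ep\to0 .
\]
\item For $\cS$ and each of its truncations, in every degree $p\le k$ and for every $i$, the $i$-th eigenvalue of $\Delta_\ep$ tends to the $i$-th eigenvalue of $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (b) and (c) are equivalent by Lemma \ref{lem:equiv}. If (a) fails, then Theorem \ref{thm:extra} applies with $q+1\le k$, so (c) fails.

Assume (a). By Lemma \ref{lem:inherit} it suffices to treat $\cS$ itself. We verify property (iii) of Lemma \ref{lem:equiv}. Let $u_\ep$ and $\zeta_\ep$ be as stated there. Then $R_\ep u_\ep\to0$ weakly by Lemma \ref{lem:mosco}. Fix a small $r$ and put $\fb_\ep=\sH_rR_\ep u_\ep$, so that $\|\fb_\ep\|=O(r)$. Since $\Pi_r$ has finite rank,
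\[
\|R_\ep u_\ep-\dd\fb_\ep\|=\|\sH_rR_\ep\dd u_\ep+\Pi_rR_\ep u_\ep\|=O(r)+o(1)\qquad\text{as }\ep\to0 .
\]
Lemma \ref{lem:lift} gives $v_\ep$ with $\|v_\ep\|+\|u_\ep-\dd v_\ep\|=O(r)+o(1)$. Therefore
\[
(u_\ep,\zeta_\ep)=(u_\ep-\dd v_\ep,\zeta_\ep)+(v_\ep,\dd^*\zeta_\ep)=O(r)+o(1).
\]
Since $r$ is arbitrary, (iii) holds.
\end{proof}

\begin{corollary}[Uniform Poincar\'e--Friedrichs inequality]
Let $\cS$ satisfy $(\mathrm L_k)$, let $p<k$, and let $\ep$ be small. In degree $p$, the kernels of $\Delta_\ep$ and $\Delta$ both have dimension $\dim H^p(X)$. For $u\in\operatorname{dom}\dd\cap\operatorname{dom}\dd^*$ orthogonal to $\ker\Delta_\ep$, we have $\|u\|\lesssim\|\dd u\|+\|\dd^*u\|$.
\end{corollary}
\begin{proof}
The dimensions follow from Lemma \ref{lem:lift} and Theorem \ref{thm:structure}(d). By Theorem \ref{thm:main}, the first positive eigenvalue of $\Delta_\ep$ then tends to that of $\Delta$.
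\end{proof}

\section{Application: Thin domains and fractured media}

For a pure geometry with equal $\mu_\sigma$, the weight is constant. Then $\Delta_\ep$ is the ordinary Hodge-Laplacian of the domain $X_\ep$, and $\cS$ has no other nonempty truncation. Theorem \ref{thm:main} and Examples \ref{ex:pure} and \ref{ex:hier} give the following.

\begin{corollary}\label{cor:thin}
The following statements hold for norm-resolvent convergence, and equally for eigenvalue convergence.
\begin{enumerate}[label=\textup{\arabic*)}]
\item On functions, $\Delta_\ep$ converges to $\Delta$ for every geometry. This includes the Neumann Laplacian on the $\ep$-neighborhood of any pure complex.
\item The Hodge-Laplacian on the $\ep$-neighborhood of a pure complex converges to $\Delta$ in all degrees if and only if every link $L$ has $\widetilde H^q(L)=0$ for $0\le q<\frac12\dim L$.
\item For hierarchical geometries, $\Delta_\ep$ converges to $\Delta$ in all degrees.
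\end{enumerate}
\end{corollary}

Statement 1) settles the questions on corners and on resolvent convergence from \cite{CK}, for varieties that admit a triangulation as in Section 2.1.

\begin{example}
Let $X\subset\R^3$ be a pure two-dimensional complex. On $1$-forms, $\Delta_\ep$ is the vector Laplacian for the magnetic field in the perfectly conducting cavity $X_\ep$. Its eigenvalues converge to those of the surface model if and only if all vertex links are connected. Sheets may thus branch along curves and meet at corners, but two sheets may not touch at an isolated point.
\end{example}

\begin{example}
Let $\cS$ consist of the tetrahedra of a triangulated domain in $\R^3$ together with some interior edges, which represent wires. For such an edge, $\cH^0_1(\tau)=H^0(S^1)\neq0$. The truncations below dimension three are graphs, so Theorem \ref{thm:extra} applies with $q=0$, $j=3$ and $d_\tau=1$. The reduced model is correct for functions, but on $1$-forms it misses at least $c\sqrt\lambda$ eigenvalues below $\lambda$. This agrees with the transmission-line modes of a thin wire, whose field is proportional to $\dd\log r$.
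\end{example}

\subsection{The complex with jumps}

The complex of \cite{BNV} also contains jump terms. We recall it for a simplicial partition $\mathcal T$ of a closed polyhedral domain in $\R^n$. For $\sigma\in\mathcal T$, let $\cS(\sigma)$ be the geometry in which all faces of $\sigma$, including $\sigma$, are active with $\mu=1$. Up to orientation conventions, and with isometric reference maps,
\begin{equation}\label{eq:BNV}
L^2\mathfrak L^k=\bigoplus_{\sigma\in\mathcal T}L^2\Lambda^{k-n+d_\sigma}(\cS(\sigma)),\qquad\mathfrak d=\dd+\mathbbm d,\qquad(\mathbbm d\fa)_{\sigma'}=(-1)^{n-k}\sum_\sigma[\sigma:\sigma']\,\fa_\sigma|_{\sigma'} .
\end{equation}
Here $[\sigma:\sigma']$ is the incidence number. The domain of $\mathfrak d$ is the closure of the forms that are smooth on each $\sigma$ \cite[Sect.~3.3]{BNV}.

Replace each summand by $L^2\Lambda^{k-n+d_\sigma}(\sigma_\ep)$, with the weight \eqref{eq:weight} of $\cS(\sigma)$, and replace each trace by the restriction from $\sigma_\ep$ to $\sigma'_\ep$. This gives a complex with differential $\mathfrak d_\ep=\dd+\mathbbm d_\ep$. It consists of overlapping $n$-dimensional continua, in the manner of \cite{BHNV,HNV2}, although the weights differ from theirs.

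\begin{theorem}\label{thm:BNV}
In every dimension $n$ and degree $k$, the Hodge-Laplacian of $\mathfrak d_\ep$ converges to that of $\mathfrak d$ in the norm-resolvent sense, and all eigenvalues converge.
\end{theorem}
\begin{proof}
Each $\cS(\sigma)$ is hierarchical. So the direct sum, with the differential $\dd$, satisfies (M1), (M2) and property (iii) of Lemma \ref{lem:equiv} in all degrees.

For a face $\sigma'$ of $\sigma$, the weight of $\cS(\sigma')$ is at most that of $\cS(\sigma)$. Hence $\mathbbm d_\ep$ is uniformly bounded. The two weights agree on the tubes over the faces of $\sigma'$, and the other tubes miss $\sigma'_\ep$. Therefore $\mathbbm d_\ep J_\ep=J_\ep\mathbbm d$ and $J_\ep^*\mathbbm d_\ep=\mathbbm dJ_\ep^*$, so (M1) and (M2) hold for $\mathfrak d_\ep$. A uniformly bounded perturbation of the differential affects neither compactness nor property (iii). Lemma \ref{lem:equiv} completes the proof.
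\end{proof}

\section{Conclusions}

The validity of a mixed-dimensional Hodge-Laplacian and of its truncations is decided by finitely many cohomology groups of links. It does not depend on angles, curvature or the values $\mu_\sigma$. Scalar models are always valid. So are hierarchical models in every degree, which gives an analytical reason for the codimension-one structure adopted in \cite{BNV}.

Three questions remain open. We obtain no rate of convergence. When the criterion fails, we count additional eigenvalues but do not identify their limits. Finally, for geometries with several active dimensions, necessity concerns the whole family of truncations, and we do not decide when adding cells of higher dimension can repair a failure.

\appendix
\section{Proof of Theorem \ref{thm:extra}}\label{app}

Replace $\cS$ by $\cS_j$, and write $m=d_\tau$. In the flat model, choose coordinates $(x,y)\in\R^m\times\R^{n'-m}$ with $\tau\subset\{y=0\}$. Fix a small cube $Q$ inside $\tau$; for $m=0$, it is a point with unit measure. Let $L$ be a small multiple of the projection of the link of $\tau$ to the $y$-space, carrying the link geometry. Put $\cC=\{r\xi:\xi\in L,\ 0\le r\le1\}$. Then $Q\times\cC\subset|\mathcal K|$, and $|\mathcal K|$ coincides with $\R^m\times\cC$ near $Q\times\{0\}$. The link has dimension $\ell$. Since $2q-\ell\le-1$, the number
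\[
\gamma_\ep=\int_\ep^1r^{2q-\ell}\,\dd r
\]
tends to infinity and satisfies $\gamma_\ep\gtrsim\ep^{2q-\ell+1}$.

\emph{Step A: a cocycle and a dual functional on the link.} Take a nonzero class in $\cH^q_\ell(\tau)$. Project $L$ radially into the unit sphere, and represent the class by a smooth closed form on a neighborhood of the image which vanishes near the image of $L_{\ell-1}(\tau)$. Let $\alpha$ be its pull-back by $y\mapsto y/|y|$. Thus $\alpha$ is defined on a conical neighborhood of $\cC\setminus\{0\}$, and $|\alpha|\lesssim|y|^{-q}$.

By the choice of $(q,j,\tau)$, the link geometry satisfies $(\mathrm L_{q+1})$. Let $P$ and $V$ be given by Theorem \ref{thm:structure} on $L$. By part (d), $P\alpha\ne0$. If $q=0$ and $\tau$ is not active, then $P\alpha$ is not constant: either $L$ has active cells of lower dimension, on which $P\alpha$ vanishes, or the class is nonzero in reduced cohomology. Composing $P$ with a linear functional on $V^q$, we obtain a bounded functional $z$ on $L^2\Lambda^q(L)$ such that
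\[
z(\alpha)=1,\qquad z(1)=0\ \text{ if $q=0$ and $\tau$ is not active}.
\]

If $q\ge1$, then $2(q-1)<\ell-1$, so $\cH^{q-1}_{\ell-1}(\tau)=0$ by minimality of $q$. By part (d), $F^{\ell-1}V^{q-1}$ then equals $F^\ell V^{q-1}$, up to constants when $q=1$. Since $\dd F^\ell V\subset F^{\ell+1}V=0$, the bounded operator $\dd_LP$ vanishes on the $(q-1)$-forms in $F^{\ell-1}$. Using $P\dd_L=\dd_LP$, we get
\begin{equation}\label{eq:zd}
|z(\dd_Lb)|^2\lesssim\sum_{\ell'\le\ell-2}\|b_{\ell'}\|^2,\qquad b\in H\Lambda^{q-1}(L).
\end{equation}
In the norms of \eqref{eq:polar}, it follows that for $q$-forms $g$ and $r\le1$,
\begin{equation}\label{eq:zr}
|z(g)|^2\lesssim r^{2q-\ell}|g|_r^2,\qquad|z(\dd_Lb)|^2\lesssim r^{2q-\ell}|b|_r^2 .
\end{equation}

Let $\theta$ be as in the proof of Theorem \ref{thm:structure}. For a $(q+1)$-form on $\cC$, define $T(f+\dd r\wedge g)=\int_0^1\theta\,z(g)\,\dd r$. Now let $U=f+\dd r\wedge g$ be the pull-back of a smooth $q$-form by a continuous map that is smooth on each simplex of $\cC$. Then $f(r)$ and $g(r)$ are Lipschitz forms on $L$, and integration by parts gives
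\begin{equation}\label{eq:stokes}
T(\dd U)=-z(f(0))-\int_0^1\theta'z(f)\,\dd r-\int_0^1\theta\,z(\dd_Lg)\,\dd r .
\end{equation}
The first term vanishes unless $q=0$ and $\tau$ is active.

\emph{Step B: fields with bounded codifferential.} Let $\eta\in C_c^\infty(Q)$. For a form $u$ on $X_\ep$, let $U_x$ be the pull-back of $\rho_\ep*u$ by $y\mapsto\Psi(x,y)$. Define the $(q+1)$-form $\zeta_\ep$ by
\[
(u,\zeta_\ep)=\gamma_\ep^{-1/2}\int_Q\eta(x)\,T(U_x)\,\dd x .
\]
We claim that $\zeta_\ep\in\operatorname{dom}\dd^*$ and
\begin{equation}\label{eq:zeta}
\|\zeta_\ep\|+\|\dd^*\zeta_\ep\|\lesssim\|\eta\|_{L^2(Q)} .
\end{equation}
We have $\int_Q\|U_x\|^2\,\dd x\lesssim\|R_\ep u\|^2\lesssim\|u\|^2$. By \eqref{eq:zr} and Cauchy--Schwarz, the part $r\ge\ep$ of the integral defining $T(U_x)$ is $\lesssim\gamma_\ep^{1/2}\|U_x\|$. For $q$-forms, the same bound holds for the part $r\geq\ep$ of the last integral in \eqref{eq:stokes}, and the first two terms there are $\lesssim\|U_x\|$.

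It remains to treat $r\le\ep$. For an active cell $\sigma\supset\tau$, let $s_\sigma(x)$ be the supremum of $|\rho_\ep*u|$ over the points $\Psi(x,r\xi)\in\sigma$ with $r\le\ep$. Then $s_\sigma(x)^2$ is bounded by a multiple of $\ep^{-n}\int|u|^2$, taken over the part of $\sigma_\ep$ within distance $O(\ep)$ of $\Psi(x,0)$. Hence
\[
\int_Qs_\sigma^2\,\dd x\lesssim\ep^{m-d_\sigma}\|u\|^2 .
\]
The part $r\le\ep$ of $T(U_x)$ is $\lesssim\ep^{q+1}\sum s_\sigma(x)$, where $d_\sigma-m\le\ell+1$. The last integral in \eqref{eq:stokes} is absent for $q=0$. For $q\geq1$, its part $r\le\ep$ is $\lesssim\ep^q\sum s_\sigma(x)$, where \eqref{eq:zd} restricts the sum to $d_\sigma-m\le\ell-1$. In both cases the squared $L^2(Q)$ norm is $\lesssim\ep^{2q-\ell+1}\|u\|^2\lesssim\gamma_\ep\|u\|^2$. This proves \eqref{eq:zeta}.

\emph{Step C: fields with bounded differential.} Fix a large $A$. For small $\ep$ we have $\int_{A\ep}^{\sqrt\ep}r^{2q-\ell}\,\dd r\gtrsim\gamma_\ep$. So there is a smooth function $\chi$, equal to zero on $[0,A\ep]$ and to one on $[\sqrt\ep,\infty)$, with $|\chi'(s)|\lesssim s^{2q-\ell}/\gamma_\ep$. The closed form $\beta=\dd(\chi(|y|)\alpha)$ is supported in $A\ep\le|y|\le\sqrt\ep$ and satisfies
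\begin{equation}\label{eq:beta}
|\beta|\lesssim|y|^{q-\ell}/\gamma_\ep .
\end{equation}
Extend $\Psi^{-1}$ to a Lipschitz map on $\R^n$, and let $\Theta_\ep$ be its mollification at scale $\ep$. This map is uniformly Lipschitz, and it sends points within $\ep$ of $\Psi(x,y)$ to points within $O(\ep)$ of $(x,y)$. If $A$ is large enough, then
\[
\omega_\ep=\gamma_\ep^{1/2}\,\Theta_\ep^*\bigl(\eta(x)\beta(y)\bigr)
\]
is a well-defined smooth form on $X_\ep$. It vanishes on $\tau_\ep$ and on $\sigma_\ep$ for every active $\sigma$ with $d_\sigma<j$. Hence the weight on its support is $\simeq\ep^{j-n}$. The transversal measure on the $j$-cells is $\simeq r^\ell\dd r$, and $\dd(\eta\beta)=\dd\eta\wedge\beta$. So \eqref{eq:beta} gives
\begin{equation}\label{eq:omega}
\limsup_{\ep\to0}\|\omega_\ep\|\lesssim\|\eta\|,\qquad\limsup_{\ep\to0}\|\dd\omega_\ep\|\lesssim\|\nabla\eta\| .
\end{equation}
For small $\ep$, the form $\omega_\ep$ vanishes on the tube over any given compact subset of the interior of an active cell. Therefore $\omega_\ep\wto0$.

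\emph{Step D: the pairing.} For $x\in Q$ and $|e|<1/2$, the map $\vartheta(y)=\Theta_\ep(\Psi(x,y)-\ep e)$ is uniformly Lipschitz on $\cC$ and equals $(x,y)+O(\ep)$. By the definitions,
\[
(\omega_\ep,\zeta_\ep)=\int\rho(e)\int_Q\eta(x)\,T\bigl(\vartheta^*(\eta\beta)\bigr)\,\dd x\,\dd e .
\]
By \eqref{eq:beta}, replacing $\eta\circ\vartheta$ with $\eta(x)$ changes $T$ by at most $O(\ep)\,\gamma_\ep^{-1}\int_\ep^1r^qr^{q-\ell}\,\dd r=O(\ep)$.

Apply \eqref{eq:stokes} to $U=\vartheta^*(\chi\alpha)$. This form vanishes near the vertex and over $L_{\ell-1}(\tau)$, so by \eqref{eq:zd} only the middle term remains. For $r$ in the support of $\theta'$, the forms $f(r)$ are uniformly bounded and tend weakly to $\alpha$, by weak continuity of Jacobian minors. Hence $T(\vartheta^*\beta)\to z(\alpha)=1$ boundedly, and
\begin{equation}\label{eq:pair}
(\omega_\ep,\zeta_\ep)\to\|\eta\|^2 .
\end{equation}

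\emph{Step E: counting.} Fix a small $\delta>0$, and let $\lambda$ be large. Disjointly supported translates of a rescaled bump function span a space $\mathcal E\subset C_c^\infty(Q)$ of dimension at least $c\lambda^{m/2}$, on which $\|\eta\|+\|\nabla\eta\|\le\delta\lambda^{1/2}\|\eta\|$. By \eqref{eq:high}, \eqref{eq:zeta} and \eqref{eq:omega},
\[
\limsup_{\ep\to0}|(\omega_\ep,(1-E_\ep)\zeta_\ep)|\lesssim\delta\|\eta\|^2,\qquad\eta\in\mathcal E .
\]
For small $\delta$, \eqref{eq:pair} and \eqref{eq:zeta} now give $\liminf\|E_\ep\omega_\ep\|\gtrsim\|\eta\|$. The linear maps $\eta\mapsto E_\ep\omega_\ep$ are uniformly bounded on the finite-dimensional space $\mathcal E$, so they are uniformly bounded below for small $\ep$.

By Lemma \ref{lem:strong}, $E_\ep\omega_\ep\wto0$, while $E_\ep J_\ep e_i\to e_i$ for an orthonormal basis $e_i$ of the range of $E$. The range of $E_\ep$ thus contains two asymptotically orthogonal subspaces, of dimensions $\dim\mathcal E$ and $\mathcal N(\lambda)$. Hence $\mathcal N_\ep(\lambda)\ge\mathcal N(\lambda)+c\lambda^{m/2}$ for all small $\ep$. \qed

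\end{document}
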